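\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inter}{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title[A short proof of Riesz positivity]{Riesz kernels of hyperbolic
polynomials:\\ a short proof of positivity and log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Wei proved that the Riesz kernel of a complete hyperbolic polynomial in $n$
variables is positive and strictly log-concave for exponents
$\alpha\ge4096n^2$, with relative Gaussian error at most $512n^2/\alpha$ and
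two-sided curvature bounds. We give a short proof of the whole statement, with
$60$ and $10$ in place of $4096$ and $512$. Positivity alone follows for
$\alpha\ge2n^2$. By Harnack's inequality, the phase of the inverse Laplace
integral is monotone along the hyperbolicity cone. This bounds its gradient on
the entire contour, and the Gaussian Poincar\'e inequality then replaces the
expansion of the phase and the computation of its tensor moments.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Consider a real form $p$ in $n$ variables that takes positive values on an open
convex cone $C$. An exponent $\alpha>0$ is called admissible if $p^{-\alpha}$ is
the Laplace transform of a positive measure on the dual cone $C^*$, or
equivalently if $p^{-\alpha}$ is completely monotone on $C$
\cite[Theorem~2.2]{SS}. For complete hyperbolic $p$ and $\alpha>n$, G\aa rding
\cite{Garding1951} constructed a function $q_\alpha$, the Riesz kernel, with
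\begin{equation}\label{eq:laplace}
 p(x)^{-\alpha}=\int_{C^*}\exp(-\langle x,y\rangle)\,q_\alpha(y)\,dy,
 \qquad x\in C.
\end{equation}
Admissibility then means that $q_\alpha\ge0$.

Scott and Sokal showed that only hyperbolic forms can have an admissible
exponent, and raised the question of the converse
\cite[Corollary~2.3 and the remarks after it]{SS}. That $q_\alpha\ge0$ for all
large $\alpha$ was conjectured by Micha{\l}ek, Sturmfels, Uhler and Zwiernik
\cite[Conjecture~3.5]{MSUZ}, and established for elementary symmetric
polynomials by Kozhasov, Micha{\l}ek and Sturmfels \cite[Theorem~6.4]{KMS}. Wei
\cite[Theorem~1.1]{Wei} settled the conjecture in a quantitative form. We give a
simpler proof of Wei's theorem, which also lowers its constants. Write
$H_p=-D^2\log p$.

\begin{theorem}\label{thm:main}
Suppose that $p$ is a complete hyperbolic form on $\R^n$, $n\ge2$, with
hyperbolicity cone $C$ and dual cone $K=C^*$. Let
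\begin{equation}\label{eq:range}
 \alpha\ge60n^2,\qquad d=\frac{10n^2}{\alpha}.
\end{equation}
The kernel $q_\alpha$ is real and of class $C^2$ on $\R^n$. It is positive on
$\inter K$ and zero elsewhere. Each $y\in\inter K$ equals
$\alpha\nabla\log p(e)$ for exactly one $e\in C$, and with this $e$ we have
\begin{equation}\label{eq:comparison}
 \left|\frac{q_\alpha(y)}{Q_\alpha(y)}-1\right|\le d,
 \qquad\text{where}\quad
 Q_\alpha(y)=\frac{\exp\langle e,y\rangle}
 {(2\pi\alpha)^{n/2}p(e)^\alpha\sqrt{\det H_p(e)}},
\end{equation}
and
\begin{equation}\label{eq:curvature}
 \frac{1-2d}{\alpha}H_p(e)^{-1}\preceq-D^2\log q_\alpha(y)
 \preceq\frac{1+4d}{\alpha}H_p(e)^{-1}.
\end{equation}
Hence $\log q_\alpha$ is strictly concave on $\inter K$, and $p^{-\alpha}$ is
completely monotone on $C$.
\end{theorem}

The statement in \cite{Wei} has $\alpha\ge4096n^2$ and $d=512n^2/\alpha$. It
follows from Theorem~\ref{thm:main}, because \eqref{eq:comparison} and
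\eqref{eq:curvature} only become weaker as $d$ grows. The Lorentz form shows that
the order $n^2/\alpha$ in \eqref{eq:comparison} cannot be improved
\cite[Section~4.4]{Wei}.

After normalization at the saddle $e$, the ratio $q_\alpha/Q_\alpha$ is an
oscillatory integral with an odd phase $\phi$. The difficulty is to show that
$\phi^2$ has mean $O(n^2/\alpha)$, since the pointwise size of $\phi$ gives only
$O(n^3/\alpha)$. In \cite{Wei} the phase is split into a cubic and a remainder.
The cubic is treated by polarization and Gaussian pairing formulas, and both
parts are integrated against a heavy-tailed majorant, whose moments are needed up
to order twelve.

We do not expand the phase. We show that it is nondecreasing in every direction
of the cone. Its derivative in the direction $e$, which is explicit, therefore
dominates all the others, and this gives
\begin{equation}\label{eq:intro-gradient}
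 \|\nabla\phi(z)\|\le\|z\|^2/\sqrt\alpha\qquad\text{for all }z\in\R^n.
\end{equation}
We also arrange the error terms so that $\phi^2$ is integrated only against the
Gaussian. The Poincar\'e inequality then bounds its mean by $n(n+2)/\alpha$. Of
the majorant we need just the mass and the second moment.

Several steps are kept from \cite[Section~3]{Wei} and are proved again here: the
normalized contour through the saddle, the modulus bounds \eqref{eq:modulus}, the
use of Jensen's inequality in Lemma~\ref{lem:majorant}, and the closing scalar
inequalities. The idea of applying a Poincar\'e inequality to the odd phase of a
saddlepoint integral appears in work of Alexander Katsevich
\cite[Section~3.2]{AlexK}, which builds on the concentration method of Anya
Katsevich \cite{AnyaK}. That argument concerns probability densities. It works on
a ball, under bounds for third and fourth derivatives, and treats the tails
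separately. The global bound \eqref{eq:intro-gradient} lets us omit these steps.
The monotonicity behind it can also be deduced from the classical monotonicity of
G\aa rding's eigenvalues (see \cite{HL}), and to lowest order it is the negative
curvature property of hyperbolic barriers \cite{Guler,NT}. We prove it directly.

Section~\ref{sec:background} recalls G\aa rding's results and proves two
elementary integral estimates. Section~\ref{sec:proof} contains the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:consequence} shows that all
$\alpha\ge2n^2$ are admissible.

\section{Hyperbolicity and Gaussian integrals}\label{sec:background}
\subsection{Hyperbolic forms and their roots}
A real form $p$ of degree $m\ge1$ is hyperbolic in the direction $e$ when $p(e)>0$
and, for each $v\in\R^n$, there are real numbers
$\lambda_1(v),\dots,\lambda_m(v)$ with $p(se+v)=p(e)\prod_j(s+\lambda_j(v))$.
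Replacing $v$ by $v+te$ adds $t$ to each of these numbers, and replacing $v$ by
$-v$ changes their signs. By homogeneity,
\begin{equation}\label{eq:roots}
 p(e+tv)=p(e)\prod_{j=1}^m\bigl(1+t\lambda_j(v)\bigr),\qquad t\in\C.
\end{equation}
The component $C$ of $\{p>0\}$ that contains $e$ is the hyperbolicity cone. It is
convex, and each of its points is a direction of hyperbolicity
\cite{Garding1959}. So \eqref{eq:roots} is available at every $e\in C$. The form is
complete when there is no line in $\overline C$. We put
$K=C^*=\{y:\langle x,y\rangle\ge0\text{ for all }x\in C\}$.

\subsection{Riesz kernels and complete monotonicity}
Taking $t=i$ in \eqref{eq:roots} shows that $p$ does not vanish on the convex tube
$T=C+i\R^n$. We define $\log p$ and $p^{-\alpha}$ on $T$ by the branch that is
real on $C$. For complete $p$ and $\alpha>n$, the Riesz kernel is
\begin{equation}\label{eq:kernel}
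 q_\alpha(y)=\frac1{(2\pi)^n}\int_{\R^n}
 p(x+i\xi)^{-\alpha}\exp\langle x+i\xi,y\rangle\,d\xi .
\end{equation}
By \cite[Theorem~3.1]{Garding1951}, in the form given in
\cite[Theorem~3.4]{MSUZ}, this integral converges, has the same value for all
$x\in C$, vanishes for $y\notin K$, and satisfies \eqref{eq:laplace}. If
$q_\alpha\ge0$, differentiation of \eqref{eq:laplace} gives
$(-1)^kD_{v_1}\cdots D_{v_k}p^{-\alpha}\ge0$ on $C$ for all $k\ge0$ and
$v_1,\dots,v_k\in C$. This is complete monotonicity.

\subsection{Two integral estimates}
Let $Z$ be a standard Gaussian vector in $\R^n$, let $w$ be a unit vector, and
put $X=\langle w,Z\rangle$. Functions inside an expectation are evaluated at $Z$.
The Gaussian Poincar\'e inequality \cite[Theorem~3.20]{BLM} states that
$\operatorname{Var}g\le\E\|\nabla g\|^2$ for $g\in C^1(\R^n)$.

\begin{lemma}\label{lem:odd}
If $g\in C^1(\R^n)$ is odd and $\nabla g$ has polynomial growth, then
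\[
 \E g^2\le\E\|\nabla g\|^2,\qquad \E X^2g^2\le6\,\E\|\nabla g\|^2 .
\]
\end{lemma}
\begin{proof}
Since $\E g=0$, the first bound is the Poincar\'e inequality. Integration by
parts gives
\[
 \E X^2g^2=\E D_w(Xg^2)=\E g^2+2\,\E XgD_wg
 \le\E g^2+\tfrac12\E X^2g^2+2\,\E(D_wg)^2 .
\]
Thus $\E X^2g^2\le2\,\E g^2+4\,\E\|\nabla g\|^2$, and the second bound follows.
\end{proof}

\begin{lemma}\label{lem:majorant}
Let $n\ge2$, $\alpha>0$ and $j\in\{0,1\}$. If $\delta_j:=(n+2j)^2/(2\alpha)<1$,
then
\[
 \frac1{(2\pi)^{n/2}}\int_{\R^n}\langle w,z\rangle^{2j}
 \left(1+\frac{\|z\|^2}\alpha\right)^{-\alpha/2}dz\le\frac1{1-\delta_j}.
\]
\end{lemma}
\begin{proof}
Put $a=\alpha/2$ and $k=n/2+j$, so that $\delta_j=k^2/a$ and $1\le k<a$. Insert
\[
 \left(1+\frac{\|z\|^2}\alpha\right)^{-a}
 =\frac1{\Gamma(a)}\int_0^\infty t^{a-1}
 \exp\left(-t-\frac{t\|z\|^2}{2a}\right)dt .
\]
The normalized integral in $z$ contributes $(a/t)^k$, so the quantity to be
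bounded is $a^k\Gamma(a-k)/\Gamma(a)$. Now $\Gamma(a)/\Gamma(a-k)$ is the $k$th
moment of a gamma variable with shape and mean $a-k$. By Jensen's inequality it
is at least $(a-k)^k$, and by Bernoulli's inequality $(a-k)^k\ge a^k(1-k^2/a)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We find the saddle, bound the modulus and the phase on the contour through it,
and write the kernel as a Gaussian expectation. Here $p$ is complete, $n\ge2$ and
$\alpha>n+2$. Hypothesis \eqref{eq:range} enters only in
Section~\ref{subsec:end}.

\subsection{The Hessian norm and the saddle}
Let $e\in C$. Two logarithmic derivatives of \eqref{eq:roots} at $t=0$ give
\[
 D_v\log p(e)=\sum_j\lambda_j(v),\qquad
 \|v\|_e^2:=H_p(e)[v,v]=\sum_j\lambda_j(v)^2 .
\]
If $\|v\|_e<1$, then all $|\lambda_j(v)|<1$, so $p(e+tv)>0$ for $-1\le t\le1$.
This is the familiar inclusion of the Dikin ellipsoid:
\begin{equation}\label{eq:dikin}
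 \|v\|_e<1\quad\Longrightarrow\quad e\pm v\in C .
\end{equation}
In particular $\|v\|_e=0$ implies $e+\R v\subset C$, and then $v=0$ by
completeness. So $H_p$ is positive definite on $C$.

For $y\in\inter K$, the function $\langle x,y\rangle-\alpha\log p(x)$ is therefore
strictly convex on $C$. It tends to $+\infty$ at $\partial C$, where $p$ vanishes.
It also does so at infinity, because $\langle x,y\rangle\ge c\|x\|$ on $C$ for
some $c>0$. Hence it has exactly one critical point, that is, there is exactly
one $e\in C$ with $y=\alpha\nabla\log p(e)$. We fix $y$ and $e$ from now on.

\subsection{Modulus and phase on the contour}
For $\xi\in\R^n$ define
\begin{align*}
 N(\xi)&=\left|\frac{p(e+i\xi)}{p(e)}\right|^2
        =\prod_j\bigl(1+\lambda_j(\xi)^2\bigr),\\
 \theta(\xi)&=D_\xi\log p(e)-\im\log p(e+i\xi)
        =\sum_j\bigl(\lambda_j(\xi)-\arctan\lambda_j(\xi)\bigr).
\end{align*}
The expressions on the right come from \eqref{eq:roots}, with the logarithm
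continued along the segment from $t=0$ to $t=i$. Both functions are smooth by
their definitions, $N$ is even, and $\theta$ is odd. The product formula gives
\begin{equation}\label{eq:modulus}
 1+\|\xi\|_e^2\le N(\xi)\le\exp\bigl(\|\xi\|_e^2\bigr).
\end{equation}
The following lemma is the main point of the proof.

\begin{lemma}\label{lem:phase}
For all $\xi,h\in\R^n$ we have $|D_h\theta(\xi)|\le\|\xi\|_e^2\,\|h\|_e$.
\end{lemma}
\begin{proof}
We first show that $D_v\theta\ge0$ for $v\in C$. Put $L=D_vp/p$, so that
\[
 D_v\theta(\xi)=L(e)-\re L(e+i\xi).
\]
If $\zeta\in T$ and $\re t\ge0$, then $\zeta+tv\in T$. The $m$ zeros $t_k$ of
$t\mapsto p(\zeta+tv)$ thus have negative real part, and
$L(\zeta)=-\sum_k1/t_k$ has positive real part. Consequently
$u(s)=\re L(se+i\xi)$ is a positive harmonic function on the half-plane
$\re s>0$. Harnack's inequality for the unit disc, transferred by
$s=(1+r)/(1-r)$, says that $u(1)\le s\,u(s)$ for real $s\ge1$. As $L$ is
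homogeneous of degree $-1$, this reads
\[
 \re L(e+i\xi)\le\re L(e+i\xi/s).
\]
Letting $s\to\infty$ gives $D_v\theta(\xi)\ge0$.

Now let $\|h\|_e<1$. By \eqref{eq:dikin} we may take $v=e\pm h$, which gives
$|D_h\theta|\le D_e\theta$. Adding $te$ to $\xi$ adds $t$ to every
$\lambda_j(\xi)$, so
\[
 D_e\theta(\xi)=\sum_j\frac{\lambda_j(\xi)^2}{1+\lambda_j(\xi)^2}
 \le\|\xi\|_e^2 .
\]
The lemma follows by scaling $h$.
\end{proof}

\subsection{The kernel as a Gaussian expectation}
Let $A=(\alpha H_p(e))^{-1/2}$, so that $\|Az\|_e=\|z\|/\sqrt\alpha$. Define an
odd function $\phi$ and an even function $\rho$ by
\[
 \phi(z)=\alpha\theta(Az),\qquad
 N(Az)^{-\alpha/2}=\bigl(1+\rho(z)\bigr)\exp(-\|z\|^2/2).
\]
Lemma~\ref{lem:phase} becomes $\|\nabla\phi(z)\|\le\|z\|^2/\sqrt\alpha$. Since
$\E\|Z\|^4=n(n+2)\le2n^2$, Lemma~\ref{lem:odd} gives
\begin{equation}\label{eq:phi}
 \E\phi^2\le\varepsilon,\qquad \E X^2\phi^2\le6\varepsilon,
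 \qquad\text{where }\varepsilon=2n^2/\alpha .
\end{equation}
By \eqref{eq:modulus}, $N(Az)^{-\alpha/2}$ lies between $\exp(-\|z\|^2/2)$ and
$(1+\|z\|^2/\alpha)^{-\alpha/2}$. Hence $\rho\ge0$, and
Lemma~\ref{lem:majorant} gives
\begin{equation}\label{eq:rho}
 \E X^{2j}\rho\le\frac1{1-\delta_j}-1=\frac{\delta_j}{1-\delta_j}
 \qquad\text{if }j\in\{0,1\}\text{ and }\delta_j<1 .
\end{equation}

Because $y=\alpha\nabla\log p(e)$, we have
\[
 p(e+i\xi)^{-\alpha}\exp(i\langle\xi,y\rangle)
 =p(e)^{-\alpha}N(\xi)^{-\alpha/2}\exp(i\alpha\theta(\xi)).
\]
Take $x=e$ and $\xi=Az$ in \eqref{eq:kernel}. For every $b\in\R^n$ we obtain
\begin{equation}\label{eq:expectation}
 \begin{gathered}
 q_\alpha(y+A^{-1}b)=Q_\alpha(y)\exp\bigl(\langle e,A^{-1}b\rangle\bigr)F(b),\\
 F(b)=\E\bigl[(1+\rho)\cos(\phi+\langle b,Z\rangle)\bigr],
 \end{gathered}
\end{equation}
since the sine term is odd in $Z$. As $\alpha>n+2$, the majorant above shows that
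$\E(1+\|Z\|^2)(1+\rho)$ is finite, and we may differentiate twice under the
expectation. Thus $F$ and $q_\alpha$ are real $C^2$ functions on $\R^n$.

\subsection{The Gaussian comparison and the curvature}\label{subsec:end}
Since $\rho\ge0$, we have the pointwise bounds
\begin{equation}\label{eq:pointwise}
 |(1+\rho)\cos\phi-1|\le\rho+\tfrac12\phi^2,\qquad
 |(1+\rho)\sin\phi|\le\rho+|\phi| .
\end{equation}
No product of $\rho$ and $\phi$ occurs on the right, so \eqref{eq:phi} and
\eqref{eq:rho} are all that we need.

Assume \eqref{eq:range}, so that $d=5\varepsilon\le1/6$. Since
$\delta_0\le\delta_1\le\varepsilon$, both $\E\rho$ and $\E X^2\rho$ are at most
$2\varepsilon$. So is $\E|X|\rho$, because $2|X|\le1+X^2$. For $f(t)=F(tw)$ we
have
\begin{gather*}
 f(0)=\E(1+\rho)\cos\phi,\qquad f'(0)=-\E X(1+\rho)\sin\phi,\\
 f''(0)=-\E X^2(1+\rho)\cos\phi .
\end{gather*}
Using \eqref{eq:pointwise}, \eqref{eq:phi}, $\E X^2=1$ and, in the last line,
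Cauchy--Schwarz, we get
\begin{align*}
 |f(0)-1|&\le\E\rho+\tfrac12\E\phi^2\le2\varepsilon+\tfrac12\varepsilon\le d,\\
 |f''(0)+1|&\le\E X^2\rho+\tfrac12\E X^2\phi^2\le2\varepsilon+3\varepsilon=d,\\
 |f'(0)|&\le\E|X|\rho+\E|X\phi|\le2\varepsilon+\sqrt\varepsilon
          \le2\sqrt\varepsilon\le\sqrt d .
\end{align*}
As $f(0)=q_\alpha(y)/Q_\alpha(y)$, the first line is \eqref{eq:comparison}, and it
shows that $q_\alpha(y)>0$. The three lines together, with
$-(\log f)''=-f''/f+(f'/f)^2$, give
\[
 1-2d\le\frac{1-d}{1+d}\le-(\log f)''(0)
 \le\frac{1+d}{1-d}+\frac d{(1-d)^2}\le1+4d .
\]
The last inequality amounts to $d(1-6d+4d^2)\ge0$, which holds for $d\le1/6$. The
unit vector $w$ was arbitrary, so
\[
 (1-2d)I\preceq-D^2\log F(0)\preceq(1+4d)I .
\]
By \eqref{eq:expectation}, $D^2\log q_\alpha(y)=A\,D^2\log F(0)\,A$. Since
$A^2=H_p(e)^{-1}/\alpha$, this proves \eqref{eq:curvature}, and with it strict
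log-concavity.

Finally, $q_\alpha$ vanishes outside $K$, and hence on $\partial K$ by continuity.
Thus $q_\alpha\ge0$ everywhere, and $p^{-\alpha}$ is completely monotone by
\eqref{eq:laplace}. Theorem~\ref{thm:main} is proved.\qed

\section{Positivity for smaller exponents}\label{sec:consequence}
Positivity uses only the value $F(0)$, so it holds in a wider range. The
corresponding estimate in \cite[Section~3.3]{Wei} gives it for $\alpha>69n^2$.

\begin{corollary}\label{cor:positivity}
Let $p$ be any hyperbolic form on $\R^n$, with hyperbolicity cone $C$. Then
$p^{-\alpha}$ is completely monotone on $C$ for every $\alpha\ge2n^2$.
\end{corollary}
\begin{proof}
Suppose first that $p$ is complete and $n\ge2$. Then $\alpha>n+2$,
$\varepsilon\le1$ and $\delta_0\le1/4$. For $y\in\inter K$,
\eqref{eq:phi}--\eqref{eq:pointwise} give
\[
 \frac{q_\alpha(y)}{Q_\alpha(y)}\ge1-\E\rho-\frac12\E\phi^2
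 \ge1-\frac13-\frac12>0,
\]
and we conclude as before. If $n=1$, then $p=cx^m$ on $x>0$ in a suitable
coordinate, and all its negative powers are completely monotone.

The general case reduces to these, as in \cite[Section~4.1]{Wei}. Let
$V=\overline C\cap(-\overline C)$. For $e\in C$ and $v\in V$ the line $e+\R v$ lies
in $C$, so \eqref{eq:roots} has no real zero and is constant in $t$. Thus $D_vp$
vanishes on $C$, and hence identically. It follows that $p$ is the pullback of a
complete hyperbolic form on $\R^n/V$, whose dimension is at most $n$. Complete
monotonicity is preserved by this pullback.
\end{proof}

\section*{Use of AI tools}
The argument and the text were produced by Claude, an AI model. No step relies on
a computer calculation.

\end{document}
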